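\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\qed{{\hfill\rule{1.2ex}{1.2ex}}}
\newtheorem{Th}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lemma}{Lemma}
\newenvironment{Proof}{\begingroup\noindent{\bf Proof:}}{\qed\medskip\endgroup}

\title{There is no Markov theorem for positive braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two braids with isotopic closures are related by conjugations and Markov
moves. We show that this is no longer true if all the braids involved are
required to be positive. For every $N$ there is a hyperbolic knot which is
the closure of $N$ positive braids on six strands, no two of which can be
joined by conjugations and Markov moves through positive braids, on any
number of strands. The obstruction is a cyclic word in three neighbouring
generators. It survives Markov moves and, up to a reflection, every
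conjugation between positive braids.
\end{abstract}

\noindent
{\bf Introduction.}
Let $B_n$ be the braid group with Artin generators
$\sigma_1,\dots,\sigma_{n-1}$, and let $B_n^+$ be the monoid of
{\it positive} braids, which they generate. We denote the half twist by
$\Delta$, so that $\Delta^{-1}\sigma_i\Delta=\sigma_{n-i}$. The following
moves preserve both the positivity of a braid and its closure as an oriented
link:

\smallskip
(M1) replace $\beta\in B_n^+$ by any conjugate in $B_n$ which lies in $B_n^+$;

(M2) replace $\beta\in B_n^+$ by $\beta\sigma_n\in B_{n+1}^+$, or conversely.

\smallskip
\noindent
We call two positive braids {\it positively equivalent} if they are joined by
a sequence of these moves. The conjugating braid in (M1) is arbitrary, and the
number of strands along the sequence is not bounded. Since conjugation by
$\Delta$ is allowed, strands can be added and removed on either side.

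The {\it positive Markov problem} asks whether two positive braids with the
same closure are always positively equivalent. An affirmative answer would
allow one to construct invariants of positive braid links from positive words
alone.

Etnyre and Van Horn-Morris [E-V] proved that two positive braids representing
the same non-split link are related by conjugations and Markov moves
$\beta\leftrightarrow\beta\sigma_n$. Negative stabilizations are therefore
never needed. The intermediate braids in their theorem, however, need not be
positive. Fomin, Pylyavskyy, Shustin and Thurston [FPST, Section 13] study the
relation of {\it positive isotopy}, which is generated by (M2), the braid
relations and cyclic shifts of positive words. They conjecture that it
connects the braids of scannable divides of topologically equivalent plane
curve singularities. This is one of the two hypotheses under which they prove
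that the quivers of such singularities are mutation equivalent. Positive
isotopy implies positive equivalence.

We answer the positive Markov problem in the negative. Fix $N\geq 2$ and put
$$
U=\sigma_1^7\sigma_2^7\sigma_1^6\sigma_3^7\sigma_2^6,\qquad
V=\sigma_4^7\sigma_3^6\sigma_5^7\sigma_4^6\sigma_5^6,
$$
$$
\beta_p=U\,\sigma_3^{2p}\,V\,\sigma_3^{2(N+1-p)}\in B_6^+,
\qquad 1\leq p\leq N+1.
$$

\begin{Th}
The braids $\beta_1,\dots,\beta_N$ have the same closure, which is a
hyperbolic knot. No two of them are positively equivalent.
\end{Th}

The braids $\beta_p$ differ by exchange moves in the sense of Birman and
Menasco [B-M]. Iterated exchange moves are a known source of non-conjugate
braids with the same closure, see Shinjo and Stoimenow [S-S]. What has to be
shown here is that arbitrarily many stabilizations, alternating with
conjugations, do not help. We begin with the first assertion of the theorem.

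\begin{Lemma}
The closures of $\beta_1,\dots,\beta_{N+1}$ are isotopic hyperbolic knots.
\end{Lemma}

\begin{Proof}
Each generator occurs in $\beta_p$ exactly once with an odd exponent. Hence
the permutation of $\beta_p$ is a $6$-cycle, and the closure is a knot.

The word $V$ involves only the strands $3,4,5,6$, and the rest of $\beta_p$
involves only the strands $1,2,3,4$. Closing up the strands $5$ and $6$ turns
$V$ into a tangle in a ball, through whose boundary only the strands $3$ and
$4$ pass. A rotation of this ball through $2\pi$ about the direction of the
braid moves a full twist $\sigma_3^2$ from one side of $V$ to the other. So
the oriented knot does not depend on $p$.

Futer and Purcell [F-P] proved that a link is hyperbolic if it has a prime,
twist-reduced diagram with at least two twist regions, each of which has at
least six crossings. We apply this to the diagram on $S^2$ of the closure of
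$$
\beta_{N+1}=
\sigma_1^7\,\sigma_2^7\,\sigma_1^6\,\sigma_3^7\,\sigma_2^6\,\sigma_3^{2N+2}\,
\sigma_4^7\,\sigma_3^6\,\sigma_5^7\,\sigma_4^6\,\sigma_5^6 .
$$
Write this word along a circle. The faces of the diagram lie in columns
$0,\dots,6$. Columns $0$ and $6$ consist of one face each. For
$1\leq i\leq5$, the faces of column $i$ correspond to the arcs into which the
letters $\sigma_i$ cut the circle.

Two faces can have more than one common edge only if they are given by arcs
in neighbouring columns $i,i+1$ which together cover the circle. The letters
$\sigma_i,\sigma_{i+1}$ would then form a cyclic word
$\sigma_i^a\sigma_{i+1}^b$. This happens for no $i$, so the diagram is prime.

At a crossing $\sigma_i$, one pair of opposite faces lies in column $i$, and
the other pair lies in columns $i-1$ and $i+1$. Suppose that two crossings
have a pair of opposite faces in common. They are then in the same column $i$.
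As this column has more than two crossings, the common faces lie in columns
$i-1$ and $i+1$. But any two of the eleven displayed powers which have the
same index $i$ lie in different arcs of column $i-1$ or of column $i+1$. So
the two crossings belong to the same power, and are joined by a chain of
bigons. Hence the diagram is twist-reduced, and its twist regions are the
eleven powers.
\end{Proof}

Links of plane curve singularities are not hyperbolic, so Theorem 1 does not
affect the conjecture of [FPST]. It shows that this conjecture cannot follow
from a general statement about positive braid knots, even prime ones.

\medskip
\noindent
{\bf Question:} Are two positive braids with the same closure always joined
through positive braids by (M1), (M2) and exchange moves?

\medskip
In Section {\bf 1} we define walls and their patterns, and check that they are
preserved by positive isotopy. In Section {\bf 2} we show that they also
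survive arbitrary conjugations between positive braids. This is the main step,
and Theorem 1 follows from it.

\bigskip
\noindent
{\bf 1. Walls in positive braids.}
Let $w$ be a positive word in the generators of $B_n$, which we read
cyclically, and let $3\leq k\leq n-3$. We call
$$
l=\sigma_{k-1},\qquad c=\sigma_k,\qquad r=\sigma_{k+1}
$$
the {\it inner} letters, and all other generators the {\it outer} letters. We
say that $w$ has a {\it wall} at $k$ if the following two conditions hold.

\smallskip
(W1) Erasing the outer letters from $w$ leaves a cyclic word
$$
\pi=z_1^{e_1}c^{m_1}z_2^{e_2}c^{m_2}\cdots z_M^{e_M}c^{m_M},
\qquad z_j\in\{l,r\},\quad e_j\geq2,\quad m_j\geq2,
$$
and each of $l$ and $r$ occurs at least twice among $z_1,\dots,z_M$.

(W2) Between two cyclically consecutive letters $l$ of $w$, the letter
$\sigma_{k-2}$ occurs if and only if $c$ occurs. Between two cyclically
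consecutive letters $r$, the letter $\sigma_{k+2}$ occurs if and only if $c$
occurs.

\smallskip
\noindent
The {\it pattern} of the wall is $\pi$, regarded as a cyclic word in three
symbols $l,c,r$. It does not record $k$. The {\it mirror pattern} $\bar\pi$ is
obtained by exchanging the symbols $l$ and $r$. The letters of $w$ which make
up one of the powers in (W1) form a {\it syllable}. Outer letters may stand
between the letters of a syllable, but by (W2) they commute with the letter of
that syllable.

\begin{Lemma}
The existence of a wall at $k$ with pattern $\pi$ depends only on the braid
represented by $w$. It is preserved by cyclic shifts $uv\mapsto vu$ with
$u,v\in B_n^+$, and by {\rm (M2)} in both directions.
\end{Lemma}

\begin{Proof}
By Garside's theorem [G], two positive words which represent the same braid
are joined through positive words by the braid relations.

Consider first the exchange of two adjacent letters $\sigma_i,\sigma_j$ with
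$|i-j|\geq2$. By (W1), the letters $l$ and $r$ are never adjacent. So at least
one of the two letters is outer, and $\pi$ does not change. No letter $l$
passes $\sigma_{k-2}$ or $c$, and no letter $r$ passes $\sigma_{k+2}$ or $c$.
So (W2) is preserved.

Consider next a subword $\sigma_i\sigma_j\sigma_i$ with $|i-j|=1$. We claim
that both its letters are outer. They are not both inner, since the exponents
in $\pi$ are at least $2$. The subword $l\sigma_{k-2}l$ is excluded by (W2).
In a subword $\sigma_{k-2}l\sigma_{k-2}$, the letter $l$ would by (W2) be
separated by letters $c$ from both the preceding and the following $l$. It
would then be a syllable of length one. The same arguments apply to $r$, and
the claim follows. Replacing the subword by $\sigma_j\sigma_i\sigma_j$
therefore changes neither $\pi$ nor the set of generators which occur between
two consecutive inner letters. This proves the first assertion.

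Cyclic shifts do not change the cyclic word. Finally, a word with a wall at
$k$ contains $\sigma_{k+2}$ at least twice. So if $w$ is a word in $B_n^+$ and
either $w$ or $w\sigma_n$ has a wall at $k$, then $k+2<n$. The letter
$\sigma_n$ then plays no role in (W1) and (W2).
\end{Proof}

We may thus speak of walls of positive braids. Let $\beta\mapsto\beta^*$ be
the anti-automorphism of $B_n$ which reverses words. If $\beta$ has a wall at
$k$ with pattern $\pi$, then $\beta^*$ has a wall at $k$ with the reversed
pattern $\pi^*$, and $\Delta^{-1}\beta\Delta$ has a wall at $n-k$ with the
pattern $\bar\pi$.

On six strands a wall can only be at $k=3$. For $1\leq p\leq N$ the braid
$\beta_p$ has such a wall, with pattern
\begin{equation}\label{pat}
\pi_p=l^7\,c^7\,l^6\,c^{2p}\,r^7\,c^6\,r^6\,c^{2(N+1-p)}.
\end{equation}
The syllable $c^7$ stands between two powers of $l$, so that
$\bar\pi_p\neq\pi_p$. Lemma 2 gives:

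\begin{Cor}
For $1\leq p\leq N$, the conjugate positive braids $\beta_p$ and
$\Delta^{-1}\beta_p\Delta$ are not related by positive isotopy.
\end{Cor}

The move (M1) is therefore not a consequence of the moves in Lemma 2, and it
needs a separate argument.

\bigskip
\noindent
{\bf 2. Walls and conjugation.}
We recall some facts about divisibility in $B_n^+$, see [G], [E-M] and
[Ep, Chapter 9]. Write $u\preceq v$ if $u^{-1}v\in B_n^+$. This order is
invariant under left multiplication, and makes $B_n^+$ a lattice, with join
$\vee$ and meet $\wedge$. A positive braid $s\preceq\Delta$ is called
{\it simple}. The simple braids are the positive braids in which any two
strands cross at most once. A simple braid is determined by its {\it entries}
$s(1),\dots,s(n)$, where $s(a)$ is the final position of the strand which
starts at $a$. A pair $(a,b)$ with $a<b$ and $s(a)>s(b)$ is an
{\it inversion} of $s$. On simple braids, $\preceq$ is the inclusion of the
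sets of inversions. We say that a pair $(a,b)$ lies {\it across} $i$ if
$a\leq i<b$.

For $s$ simple and $u$ positive we put
$$
s^u=u^{-1}(u\vee s).
$$
This braid is simple, since $u\vee s\preceq u\Delta$, and we have
$s^{uv}=(s^u)^v$. Pushing a conjugating braid along another braid is a
standard device in the conjugacy problem, compare the transport of
Gebhardt [Ge]. We shall do it one letter at a time.

If $(i,i+1)$ is an inversion of $s$, then $\sigma_i\vee s=s$, and we say that
$s$ {\it absorbs} $\sigma_i$. Otherwise $\hat s=\sigma_i\vee s$ is found as
follows. Consider the positions whose entries lie in the interval
$[s(i),s(i+1)]$. Redistribute these entries by giving the smallest ones to the
positions $>i$ and the largest ones to the positions $\leq i$, keeping the
order within each of the two groups. Indeed, this keeps all inversions of $s$
and creates $(i,i+1)$. Every other inversion $(a,b)$ which it creates is
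forced, because the join must satisfy
$\hat s(a)\geq\hat s(i)>\hat s(i+1)\geq\hat s(b)$. Note that in this case
$\hat s(i)=\hat s(i+1)+1$.

We call the inversions of $\sigma_i\vee s$ which are not inversions of $s$
{\it new}. They all lie across $i$. Whether or not $\sigma_i$ is absorbed,
$s^{\sigma_i}$ is obtained from $\sigma_i\vee s$ by exchanging the entries at
$i$ and $i+1$.

\begin{Lemma}
Let $s$ be simple, let $s'=s^{\sigma_i}$, and let $\tau$ be the transposition
of $i$ and $i+1$.

{\rm (i)} The braid $s'$ does not absorb $\sigma_i$. If $s$ does not absorb it
either, then $s'(i+1)=s'(i)+1$.

{\rm (ii)} An inversion $(a,b)$ of $s$ with $a\neq i$ and $b\neq i+1$ is an
inversion of $s'$.

{\rm (iii)} If $(a,b)\neq(i,i+1)$ is an inversion of $s$, then
$(\tau a,\tau b)$ is an inversion of $s'$.
\end{Lemma}

\begin{Proof}
The braid $\hat s=\sigma_i\vee s$ has the inversion $(i,i+1)$ and all
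inversions of $s$, and $s'(a)=\hat s(\tau a)$ for all $a$. Together with the
description of $\hat s$, this gives (i) and (iii). Passing from $\hat s$ to
$s'$ lowers the entry at $i$ and raises the entry at $i+1$, which gives (ii).
\end{Proof}

We call a simple braid $t$ {\it stationary} for $\beta\in B_n^+$ if
$t^\beta=t$. Then $t\preceq\beta t$, so $t^{-1}\beta t$ is positive.

\begin{Lemma}
Let $\beta$ and $s^{-1}\beta s$ be positive, with $s$ simple. There is a
simple braid $t\preceq s$, stationary for $\beta$, such that $t^{-1}\beta t$
and $s^{-1}\beta s$ are related by a sequence of cyclic shifts.
\end{Lemma}

\begin{Proof}
Put $s_1=s^\beta$. From $s\preceq\beta s$ and $\beta\preceq\beta s$ we get
$s_1\preceq s$. Also $s\preceq\beta\vee s=\beta s_1$. Write $s=s_1u$ and
$\beta s_1=sv$, with $u$ and $v$ positive. Then $s_1^{-1}\beta s_1=uv$ and
$s^{-1}\beta s=vu$. If $s_1\neq s$, repeat the argument with the shorter
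braid $s_1$.
\end{Proof}

Now let $\beta$ be represented by a word $w=x_1\cdots x_L$ which has a wall at
$k$ with pattern $\pi$, and let $t$ be stationary for $\beta$. We define
$$
s_0=t,\qquad s_j=(s_{j-1})^{x_j},\qquad
y_j=s_{j-1}^{-1}(x_j\vee s_{j-1}).
$$
Since $s_L=s_0$, we may take the index $j$ modulo $L$. We think of $j$ as
time, and we say that the letter $x_j$ is absorbed if $s_{j-1}$ absorbs it.
From $x_js_j=s_{j-1}y_j$ we get
\begin{equation}\label{conj}
t^{-1}\beta t=y_1y_2\cdots y_L .
\end{equation}
The braid $y_j$ is simple. It has one crossing for each new inversion $(a,b)$
at step $j$, between its strands which start at $s_{j-1}(a)$ and $s_{j-1}(b)$.

We attach to $w$ the pair
$$
P(w)=\begin{cases}
(k,k+2)&\text{if its first and last inner letters are both }l,\\
(k-1,k+1)&\text{if its first and last inner letters are both }r,\\
(k-1,k+2)&\text{otherwise.}
\end{cases}
$$
Observe that $P(w^*)=P(w)$.

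\begin{Lemma}
If some inner letter of $w$ is absorbed, then $P(w)$ is an inversion of $t$.
\end{Lemma}

\begin{Proof}
Only the first letter of a syllable can be absorbed. Indeed, the letters which
stand inside a syllable of $\sigma_i$ commute with $\sigma_i$. So just before
any later letter of the syllable, $s_j$ is of the form $s^{\sigma_i}$, and
Lemma 3(i) applies. By the same lemma we have $s_j(i+1)=s_j(i)+1$ just after
the last letter of the syllable. For a syllable of $c$, this equality remains
true until the next syllable begins, because all outer letters commute with
$c$ and can be moved in front of the syllable.

We claim that at some time between two syllables, $(k-1,k+1)$ or $(k,k+2)$ is
an inversion. Suppose that a letter $l$ or $r$ is absorbed. Just before it,
the entries at $k$ and $k+1$ are consecutive integers, and $(k-1,k)$ or
$(k+1,k+2)$ is an inversion. The claim follows. Suppose instead that a letter
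$c$ is absorbed. An outer letter cannot create the inversion $(k,k+1)$, so
this inversion is already present just after the preceding syllable. At that
time the entries at $k-1,k$ or the entries at $k+1,k+2$ are consecutive
integers, and the claim follows again.

We now follow inversions $Q=(a,b)$ with $k-1\leq a$, $b\leq k+2$. By
Lemma 3(ii), outer letters preserve all of them. Suppose that $b-a\geq2$ and
that $Q$ is an inversion when a syllable of $\sigma_i$ begins. At least one of
$Q$ and $\tau Q$ satisfies the hypothesis of Lemma 3(ii); call it $Q'$. By
(ii) and (iii), $Q'$ is an inversion after the first letter of the syllable,
and it remains one throughout the syllable. Since the syllable has at least
two letters, (iii) shows that both $Q$ and $\tau Q$ are inversions after its
last letter.

Consequently the inversion given by the claim is present between any two later
syllables. The next syllable of $r$ produces $(k-1,k+2)$ from $(k-1,k+1)$, and
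the next syllable of $l$ produces it from $(k,k+2)$. From then on,
$(k-1,k+2)$ is an inversion at all times between two syllables. By periodicity
this holds for every such time. Inside a syllable of $l$, $c$ or $r$ we have
the corresponding inversion $Q'$, which is $(k,k+2)$, $(k-1,k+2)$ or
$(k-1,k+1)$ respectively. At time $0$ this is the assertion.
\end{Proof}

\begin{Lemma}
If no inner letter of $w$ is absorbed, then $t^{-1}\beta t$ has a wall with
pattern $\pi$.
\end{Lemma}

\begin{Proof}
For $i\in\{k-1,k,k+1\}$, let $\nu_i(j)$ be the number of inversions of $s_j$
across $i$. If $x_j\neq\sigma_i$, then $\nu_i(j)-\nu_i(j-1)$ is the number of
new inversions across $i$, since the two exchanged entries lie on the same
side. If $x_j=\sigma_i$, then the letter is not absorbed, the inversion
$(i,i+1)$ is new, and the exchange of two consecutive entries removes only
this inversion. So $\nu_i$ never decreases. Being periodic, it is constant.
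We conclude:

\smallskip
$(*)$ For $i\in\{k-1,k,k+1\}$, the only new inversion across $i$ which ever
occurs is $(i,i+1)$, at a letter $\sigma_i$.

\smallskip
Let $x_j=\sigma_i$ be inner. By $(*)$ and the description of the join, there
is no entry strictly between $s_{j-1}(i)$ and $s_{j-1}(i+1)$. Hence
\begin{equation}\label{inner}
s_{j-1}(i+1)=s_{j-1}(i)+1,\qquad s_j=s_{j-1},\qquad y_j=\sigma_{s_{j-1}(i)}.
\end{equation}
Let $x_j$ be outer. Every pair which contains $k$ or $k+1$ lies across $k-1$,
$k$ or $k+1$. So by $(*)$ no new inversion involves these two positions, and
their entries do not change.

There is therefore an integer $h$ with $s_j(k)=h$ and $s_j(k+1)=h+1$ for all
$j$. By \eqref{inner}, the letters $l,c,r$ of $w$ contribute to \eqref{conj}
the letters $\sigma_{h-1},\sigma_h,\sigma_{h+1}$ respectively. For an outer
letter $x_j$, the strands $h$ and $h+1$ of $y_j$ cross nothing. So a positive
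word for $y_j$ contains none of these three generators. The word $w'$ given by
\eqref{conj} thus satisfies (W1) at $h$, with pattern $\pi$.

It remains to check (W2). Let $G$ be the part of $w$ between two cyclically
consecutive letters $l$, and let $G'$ be the corresponding part of $w'$. We
must show that $G'$ contains $\sigma_{h-2}$ if and only if $G$ contains
$\sigma_{k-2}$. By \eqref{inner}, the entry at $k-1$ equals $h-1$ at both ends
of $G$. As $G'$ contains no $\sigma_{h-1}$, it contains $\sigma_{h-2}$ exactly
when its strand $h-1$ takes part in a crossing.

Suppose that $G$ does not contain $\sigma_{k-2}$. During $G$, the entry at
$k-1$ can then change only through new inversions. By $(*)$, those which
involve the position $k-1$ have the form $(a,k-1)$, and each of them lowers
that entry by one. Since the entry is the same at both ends of $G$, there are
none. So the strand $h-1$ of $G'$ crosses nothing.

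Suppose that $G$ contains $\sigma_{k-2}$, and that the strand $h-1$ of $G'$
crosses nothing. Then the entry at $k-1$ stays equal to $h-1$ up to the first
letter $\sigma_{k-2}$ of $G$. This letter is absorbed, since otherwise the new
inversion $(k-2,k-1)$ would give a crossing of the strand $h-1$. After it, the
entry at $k-1$ is larger than $h-1$. It is different from the entry $h$ at
$k$, so $(k-1,k)$ is now an inversion. By Lemma 3(ii) it remains one until the
end of $G$. The next letter $l$ is then absorbed, contrary to the hypothesis.

This proves (W2) for $l$, and shows in particular that $h\geq3$. The assertion
for $r$, together with $h\leq n-3$, follows by applying the automorphism
$\sigma_i\mapsto\sigma_{n-i}$.
\end{Proof}

Reversal of words exchanges the conjugations to which these lemmas apply with
the remaining ones. This gives the invariance which we need.

\begin{Th}
If a positive braid has a wall with pattern $\pi$, then every positively
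equivalent braid has a wall with pattern $\pi$ or $\bar\pi$.
\end{Th}

\begin{Proof}
By Lemma 2 it suffices to treat one move (M1), from $\beta$ to
$\beta'=g^{-1}\beta g$. As in [E-M], we reduce to the case of a simple $g$.
Multiplying by a power of the central element $\Delta^2$, we may assume that
$g$ is positive. We have $g\preceq\beta g$ and $\Delta\preceq\beta\Delta$,
hence $s\preceq\beta s$ for $s=g\wedge\Delta$. So $s^{-1}\beta s$ is positive,
and $s\neq1$ unless $g=1$. By induction on the length of $g$, we may therefore
assume that $\beta'=s^{-1}\beta s$ with $s$ simple. Let $w$ be a positive word
for $\beta$.

Suppose first that $P(w)$ is not an inversion of $s$. Take $t\preceq s$ as in
Lemma 4. Then $P(w)$ is not an inversion of $t$. By Lemmas 5 and 6, the braid
$t^{-1}\beta t$ has a wall with pattern $\pi$. By Lemmas 4 and 2, so does
$\beta'$.

Suppose now that $P(w)$ is an inversion of $s$. Write $\Delta=us$, with $u$
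simple. The two strands which occupy the positions $P(w)$ between $u$ and $s$
cross in $s$, so they do not cross in $u$. Hence $P(w)=P(w^*)$ is not an
inversion of the simple braid $u^*$. Moreover
$$
(u^*)^{-1}\beta^*u^*=(u\beta u^{-1})^*=(\Delta\beta'\Delta^{-1})^*
$$
is positive. By the first case, applied to $\beta^*$ and $u^*$, this braid has
a wall with pattern $\pi^*$. So $\Delta\beta'\Delta^{-1}$ has a wall with
pattern $\pi$, and $\beta'$ has a wall with pattern $\bar\pi$.
\end{Proof}

\noindent
{\bf Proof of Theorem 1:}
The first assertion is Lemma 1. Suppose that $\beta_p$ and $\beta_q$ are
positively equivalent, with $1\leq p,q\leq N$. The braid $\beta_q$ has only
one wall, so Theorem 2 gives $\pi_q=\pi_p$ or $\pi_q=\bar\pi_p$. In both cases
the two patterns have the same cyclic sequence of exponents of $c$. By
\eqref{pat}, for $\pi_p$ this sequence is
$$
\bigl(7,\ 2p,\ 6,\ 2(N+1-p)\bigr).
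$$
It has a single odd term, which is followed by $2p$. Hence $p=q$.
\qed

\bigskip
\noindent
{\bf References.}

\noindent
[B-M]
J. S. Birman and W. W. Menasco,
{\it Studying links via closed braids IV: composite links and split links},
Invent. Math. {\bf 102} (1990), 115--139.

\noindent
[E-M]
E. A. El-Rifai and H. R. Morton,
{\it Algorithms for positive braids},
Quart. J. Math. Oxford (2) {\bf 45} (1994), 479--497.

\noindent
[Ep]
D. B. A. Epstein, J. W. Cannon, D. F. Holt, S. V. F. Levy, M. S. Paterson and
W. P. Thurston,
{\it Word processing in groups},
Jones and Bartlett, Boston, 1992.

\noindent
[E-V]
J. B. Etnyre and J. Van Horn-Morris,
{\it Fibered transverse links and the Bennequin bound},
Int. Math. Res. Not. (2011), no. 7, 1483--1509.

\noindent
[FPST]
S. Fomin, P. Pylyavskyy, E. Shustin and D. Thurston,
{\it Morsifications and mutations},
J. London Math. Soc. (2) {\bf 105} (2022), 2478--2554; arXiv:1711.10598.

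\noindent
[F-P]
D. Futer and J. S. Purcell,
{\it Links with no exceptional surgeries},
Comment. Math. Helv. {\bf 82} (2007), 629--664.

\noindent
[G]
F. A. Garside,
{\it The braid group and other groups},
Quart. J. Math. Oxford (2) {\bf 20} (1969), 235--254.

\noindent
[Ge]
V. Gebhardt,
{\it A new approach to the conjugacy problem in Garside groups},
J. Algebra {\bf 292} (2005), 282--302.

\noindent
[S-S]
R. Shinjo and A. Stoimenow,
{\it Exchange moves and nonconjugate braid representatives of knots},
Nagoya Math. J. {\bf 240} (2020), 298--321.

\end{document}
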